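\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ExtLemma}[theorem]{Extension Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sH}{{}^s\mathrm H}
\newcommand{\cH}{\check{\mathrm H}}
\newcommand{\HH}{\check{\mathcal H}}
\newcommand{\Cech}{\v{C}ech}

\title{Compact neighborhoods and relative fundamental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ionel and Parker that a relatively thin family has a unique relative fundamental class. Once the total space is embedded in a compact space, the class of an arbitrary fiber can be described directly: in every compact neighborhood of that fiber, it is homologous to the fundamental classes of the nearby generic fibers.
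\end{abstract}
\maketitle

In gauge theory and Gromov--Witten theory, compactified moduli spaces are the fibers of a proper map
\[
\pi:\oM\to\cP
\]
to a space of parameters. In good cases the generic fiber is an oriented manifold away from a set of codimension two, and so has a fundamental class. The parameters of geometric interest, however, are often not generic. Ionel and Parker \cite{IP1} introduced \emph{relatively thin families} to describe this situation. They showed that the generic classes determine a \Cech\ homology class on every fiber, consistently along every path in $\cP$. Such a system of classes is called a \emph{relative fundamental class}. The purpose of this note is to give a simpler proof of their main result \cite[Theorem~4.2]{IP1}:

\medskip
\noindent{\bf Theorem~\ref{main}.} {\em A relatively thin family has exactly one relative fundamental class, and this class does not depend on which set of generic parameters is used.}
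\medskip

The main tool is the continuity of \Cech\ homology under inverse limits of compact spaces. The obstacle to using it is that $\cP$ is usually infinite dimensional, so the preimages of neighborhoods of a point $p\in\cP$ are not compact. In \cite{IP1}, compact substitutes are built by hand. One chooses generic points converging to $p$, joins them by infinitely many generic paths, and takes a limit over the tails of the concatenated path. A second construction, with infinite ``ladders'' of paths, is then needed to prove independence of these choices and consistency along arbitrary paths. We replace both constructions by two observations.

\medskip
(1) The total space $\oM$ embeds in a compact Hausdorff space $Z$. In $Z$ every fiber has compact neighborhoods, and its \Cech\ homology is the inverse limit of theirs.

\smallskip
(2) A compact neighborhood $N$ of a fiber contains all nearby fibers, and the fundamental classes of the generic ones all have the same image in the homology of $N$.
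\medskip

\noindent The images in (2) form an element of the inverse limit in (1), and this element is the required class. There are no sequences of points or paths to choose and compare. Consistency along a path becomes the statement that a locally constant function on $[0,1]$ is constant.

Section~1 lists the standard facts about homology that we use. Section~2 treats a single thin compactification and proves cobordism invariance by one restriction argument, in place of the Five Lemma argument of \cite{IP1}. Section~3 carries out (1) and (2), and Section~4 deduces the theorem. No result of \cite{IP1} is assumed.

\medskip
The definitions, the statements of Lemmas~\ref{cobordism} and \ref{extension}, and the plan of using first the exactness of Steenrod homology and then the continuity of \Cech\ homology are all due to Ionel and Parker. An earlier form of their limit argument appears in \cite[\S5]{IP0}. The later papers \cite{IP2} and \cite{GI} quote the construction from \cite{IP1}, and we know of no other proof. McDuff and Wehrheim \cite{MW} define the virtual class of a Kuranishi atlas as a \Cech\ limit over shrinking neighborhoods, and our construction is close to theirs in spirit. Observation (1) is a homological counterpart of tautness and proper base change in cohomology (cf.\ \cite[\S6.6]{Sp} and \cite[\S2.5]{KS}), and the embedding is textbook general topology. Our contribution is only the resulting proof.

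\section{Steenrod and \Cech\ homology}

All maps between spaces are continuous, and \emph{proper} means that compact sets have compact preimages. Manifolds are Hausdorff topological manifolds.

We write $\sH_*$ for integral Steenrod homology based on infinite chains \cite[Chapter~4]{Ma}. It is a functor on locally compact Hausdorff spaces and proper maps, with the following properties.

\begin{itemize}\setlength\itemsep{4pt}
\item[(S1)] For an open set $U\subseteq X$ with complement $A$, there is an exact sequence
\[
\cdots\to\sH_k(A)\to\sH_k(X)\xrightarrow{\rho_U}\sH_k(U)\xrightarrow{\partial}\sH_{k-1}(A)\to\sH_{k-1}(X)\to\cdots
\]
whose unlabeled arrows are induced by inclusion. For a proper map $f:Y\to X$ one has $\rho_U\circ f_*=f_*\circ\rho_{f^{-1}(U)}$ \cite[p.~86]{Ma}.

\item[(S2)] An oriented $d$-manifold $M$ has a fundamental class $[M]\in\sH_d(M)$, which is additive under disjoint union and changes sign with the orientation. If $W$ is an oriented manifold with boundary and $W^\circ$ is its interior, then $\partial[W^\circ]=[\partial W]$ \cite[Theorem~11.8]{Ma}.
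\end{itemize}

Fix $d$. For a compact Hausdorff space $K$, let $\HH_d(K)$ be any one of the three groups allowed in \cite{IP1}:
\[
\cH_d(K;\Z),\qquad \mathrm{Hom}\big(\cH^d(K;\Z),\Z\big),\qquad \cH_d(K;\Q).
\]
The usual comparison map from Steenrod to \Cech\ homology, followed if necessary by the Kronecker pairing or a change of coefficients, gives a natural map
\begin{equation}\label{compare}
\sH_d(K)\to\HH_d(K).
\end{equation}
We need two properties of the functor $\HH_d$.

\begin{itemize}\setlength\itemsep{4pt}
\item[(C1)] Homotopic maps induce the same homomorphism.
\item[(C2)] If $A$ is a compact subset of a compact Hausdorff space, then the inclusions of $A$ into its compact neighborhoods $N$ induce an isomorphism
\[
\HH_d(A)\xrightarrow{\ \cong\ }\varprojlim_N\HH_d(N).
\]
\end{itemize}
The first is the homotopy axiom \cite[Chapter~IX]{ES}. The second is the continuity theorem \cite[Theorem~X.3.1]{ES}, since $A$ is the intersection, and hence the inverse limit, of the sets $N$. For the dual of cohomology, one also uses that $\mathrm{Hom}(-,\Z)$ turns direct limits into inverse limits.

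\section{Thin compactifications}

We begin with a single fiber, following Definitions~2.1 and 2.9 of \cite{IP1}.

\begin{defn}
Suppose that an oriented $d$-manifold $M$ is an open subset of a compact Hausdorff space $\ov M$. We call $\ov M$ a {\em thin compactification} of $M$ if $\sH_k(\ov M\setminus M)=0$ for all $k\ge d-1$.
\end{defn}

In that case $\rho_M:\sH_d(\ov M)\to\sH_d(M)$ is an isomorphism by (S1). The \emph{fundamental class} of $\ov M$ is
\[
[\ov M]=\rho_M^{-1}[M].
\]
We use the same notation for its image in $\HH_d(\ov M)$ under \eqref{compare}.

\begin{defn}
Let $\ov M_0$ and $\ov M_1$ be thin compactifications of oriented $d$-manifolds $M_0$ and $M_1$. A {\em thin cobordism} from $\ov M_0$ to $\ov M_1$ is a compact Hausdorff space $\ov W$ that contains them as disjoint subspaces and has an open subset $W$ such that
\begin{enumerate}
\item[(i)] $W$ is an oriented $(d+1)$-manifold with boundary $M_1\sqcup-M_0$, and $W\cap\ov M_i=M_i$ for $i=0,1$;
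\item[(ii)] $\sH_k(\ov W\setminus W)=0$ for all $k\ge d$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{cobordism}
For a thin cobordism, the inclusions $\iota_i:\ov M_i\to\ov W$ satisfy $(\iota_0)_*[\ov M_0]=(\iota_1)_*[\ov M_1]$ in $\sH_d(\ov W)$, and therefore in $\HH_d(\ov W)$.
\end{lemma}

\begin{proof}
Let $j:\partial W\to W$ be the inclusion. By (i), the naturality of $\rho$, and (S2),
\[
\rho_W\big((\iota_1)_*[\ov M_1]-(\iota_0)_*[\ov M_0]\big)=j_*[\partial W]=j_*\partial[W^\circ].
\]
This vanishes because $j_*\partial=0$ in the sequence (S1) for $W^\circ\subseteq W$. By (ii) and (S1), $\rho_W$ is injective in degree $d$.
\end{proof}

\section{Relatively thin families and the extension lemma}

By a \emph{family} we mean a proper map $\pi:\oM\to\cP$ from a Hausdorff space to a locally path-connected metric space. Its fibers $\oM_p$ are compact, and may be empty. Set $I=[0,1]$. A path $\gamma:I\to\cP$ from $p$ to $q$ determines the space
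\[
\oM_\gamma=\{(t,x)\in I\times\oM \mid \pi(x)=\gamma(t)\},
\]
which is closed in $I\times\pi^{-1}(\gamma(I))$ and hence compact. The fibers $\oM_p$ and $\oM_q$ embed in $\oM_\gamma$ by $\iota_0(x)=(0,x)$ and $\iota_1(x)=(1,x)$. Spaces of paths carry the $C^0$ topology. A set is \emph{residual} if it is a countable intersection of open dense sets.

\begin{defn}\label{thinfamily}
A family is {\em relatively thin}, of relative dimension $d$, if $\cP$ is a Baire space and has a residual subset $\cP^*$ such that
\begin{enumerate}
\item[(I)] each fiber $\oM_p$ with $p\in\cP^*$ is a thin compactification of an oriented $d$-manifold $\M_p$;
\item[(II)] for all $p,q\in\cP^*$, the paths $\gamma$ for which $\oM_\gamma$ is a thin cobordism from $\oM_p$ to $\oM_q$ are dense among the paths from $p$ to $q$.
\end{enumerate}
Any such $\cP^*$ is called {\em admissible}.
\end{defn}

As in \cite{IP1}, the oriented manifolds $\M_p$ are part of the data, and do not change with the admissible set. Condition (II) is stated in the form used in the proof in \cite{IP1} and adopted in \cite[Definition~1.5]{IP2}; see Example~\ref{dense}.

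The rest of this section applies to any family.

\begin{defn}
An {\em assignment} $\alpha$ on a set $D\subseteq\cP$ is a choice of $\alpha_p\in\HH_d(\oM_p)$ for each $p\in D$. It is {\em consistent} along a path $\gamma$ from $p\in D$ to $q\in D$ if
\begin{equation}\label{consistent}
(\iota_0)_*\alpha_p=(\iota_1)_*\alpha_q\quad\text{in }\HH_d(\oM_\gamma).
\end{equation}
\end{defn}

The next lemma is standard (cf.\ \cite[\S\S3.7, 5.1]{En}); we include the proof for completeness.

\begin{lemma}\label{embed}
The map $\pi$ is closed, and $\oM$ is a subspace of a compact Hausdorff space $Z$.
\end{lemma}

\begin{proof}
Suppose that $F\subseteq\oM$ is closed and that points $p_n\in\pi(F)$ converge to $p$. The set $K=\{p,p_1,p_2,\dots\}$ is compact, so $\pi(F)\cap K=\pi(F\cap\pi^{-1}K)$ is compact and therefore contains $p$. Thus $\pi$ is closed.

Given an open cover of $\oM$, finitely many of its members cover $\oM_p$. As $\pi$ is closed, they cover the preimage of an open neighborhood of $p$. Metric spaces are paracompact, so these neighborhoods have a locally finite open refinement $\{V_i\}$. Intersecting each $\pi^{-1}(V_i)$ with finitely many members that cover it gives a locally finite open refinement of the given cover. Hence $\oM$ is paracompact and Hausdorff. It is therefore normal, and embeds in its Stone--\Cech\ compactification.
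\end{proof}

Fix such a $Z$. For each compact set $N\subseteq Z$, let
\[
\cP_N=\{p\in\cP\mid N\text{ is a neighborhood of }\oM_p\text{ in }Z\}
=\cP\setminus\pi\big(\oM\setminus\operatorname{int}N\big).
\]
This set is open because $\pi$ is closed, so its components are open and path-connected. For $p\in\cP_N$ and $\alpha_p\in\HH_d(\oM_p)$, write $\alpha_p^N$ for the image of $\alpha_p$ in $\HH_d(N)$.

\begin{ExtLemma}\label{extension}
Let $\alpha$ be an assignment on a dense set $D\subseteq\cP$. Suppose that, for all $p,q\in D$, it is consistent along a dense set of the paths from $p$ to $q$. Then $\alpha$ has exactly one extension to $\cP$ that is consistent along every path.
\end{ExtLemma}

\begin{proof}
\emph{Step 1: If $p,q\in D$ lie in the same component $U$ of $\cP_N$, then $\alpha_p^N=\alpha_q^N$.}
The paths from $p$ to $q$ that stay in $U$ form a nonempty open set, so \eqref{consistent} holds for one of them, say $\gamma$. The projection $(t,x)\mapsto x$ maps $\oM_\gamma$ into $N$, and it carries \eqref{consistent} to $\alpha^N_p=\alpha_q^N$.

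\medskip
\emph{Step 2: The extension.}
Every component of $\cP_N$ meets $D$. By Step~1, there is a unique function
\[
c_N:\cP_N\to\HH_d(N)
\]
that is constant on components and equals $\alpha_q^N$ at each $q\in D\cap\cP_N$. If $N\subseteq N'$, then $\cP_N\subseteq\cP_{N'}$ and the inclusion takes $c_N(p)$ to $c_{N'}(p)$, as one sees by evaluating at a point of $D$ in the component of $\cP_N$ that contains $p$. Thus, for each $p\in\cP$, (C2) gives a unique class $\alpha_p\in\HH_d(\oM_p)$ with
\begin{equation}\label{formula}
\alpha_p^N=c_N(p)\quad\text{for every compact neighborhood $N$ of $\oM_p$.}
\end{equation}
For $p\in D$ this is the original class, since that class satisfies \eqref{formula}.

\medskip
\emph{Step 3: Consistency.}
Let $\gamma$ be any path, and let $L$ be a compact neighborhood of $\oM_\gamma$ in $I\times Z$. For $s\in I$, let $e(s)\in\HH_d(L)$ be the image of $\alpha_{\gamma(s)}$ under $x\mapsto(s,x)$. By (C2), it suffices to prove that $e(0)=e(1)$ for every such $L$. We show that $e$ is locally constant.

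Fix $t\in I$. The compact set $\{t\}\times\oM_{\gamma(t)}$ lies in the interior of $L$. Hence $J\times N\subseteq L$ for some interval $J\ni t$, open in $I$, and some compact neighborhood $N$ of $\oM_{\gamma(t)}$ in $Z$. Shrink $J$ so that $\gamma(J)\subseteq\cP_N$. For $s\in J$, define $j_s:N\to L$ by $j_s(z)=(s,z)$. Then \eqref{formula} gives
\[
e(s)=(j_s)_*\,c_N(\gamma(s)).
\]
The maps $j_s$ are homotopic to one another, and $\gamma(J)$ lies in a single component of $\cP_N$. By (C1), $e$ is constant on $J$.

\medskip
\emph{Step 4: Uniqueness.}
Let $\beta$ be any extension that is consistent along every path. Step~1, applied to $\beta$ with $\cP$ in place of $D$, shows that $p\mapsto\beta_p^N$ is constant on the components of $\cP_N$. It agrees with $c_N$ on $D\cap\cP_N$, so it equals $c_N$. Thus $\beta$ satisfies \eqref{formula}, and $\beta=\alpha$.
\end{proof}

The statement of the lemma does not involve $Z$, so the extension is independent of the embedding.

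\section{Relative fundamental classes}

We now apply the Extension Lemma to the fundamental classes of the generic fibers. The following definition is that of \cite[Definition~4.1]{IP1}.

\begin{defn}
A {\em relative fundamental class} of a relatively thin family is an assignment $p\mapsto[\oM_p]^{rel}\in\HH_d(\oM_p)$ on all of $\cP$ with two properties.
\begin{itemize}
\item[{\bf A1.}] For some admissible set $\cP^*$, one has $[\oM_p]^{rel}=[\oM_p]$ for all $p\in\cP^*$.
\item[{\bf A2.}] It is consistent along every path in $\cP$.
\end{itemize}
\end{defn}

\begin{theorem}\label{main}
A relatively thin family has exactly one relative fundamental class. This class satisfies {\bf A1} for every admissible set $\cP^*$, and in particular does not depend on the choice of $\cP^*$.
\end{theorem}

\begin{proof}
An admissible set $\cP^*$ is dense, because $\cP$ is a Baire space. By (I), (II) and Lemma~\ref{cobordism}, the assignment $p\mapsto[\oM_p]$ on $\cP^*$ satisfies the hypothesis of Lemma~\ref{extension}. Hence exactly one assignment on $\cP$ satisfies {\bf A2} together with {\bf A1} for this $\cP^*$.

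The assignments obtained from two admissible sets agree on the intersection $D$ of those sets, which is residual and so is dense. Both are consistent along every path. By the uniqueness in Lemma~\ref{extension}, applied to their common restriction to $D$, they are equal.
\end{proof}

Formula \eqref{formula} also describes the class: $[\oM_p]^{rel}$ is the only element of $\HH_d(\oM_p)$ that, in each compact neighborhood of $\oM_p$ in $Z$, is homologous to $[\oM_q]$ for all $q\in\cP^*$ sufficiently close to $p$.

\medskip
We end with a comment on condition (II). As printed, \cite[Definition~3.1]{IP1} asks for a residual set of paths, while the introduction and the proof in that paper use a dense set. When the spaces of paths are Baire spaces, for instance when $\cP$ is complete, residual implies dense and Theorem~\ref{main} covers both readings. In general a residual set of paths can be empty. The following example shows that density must then be understood as part of the hypothesis.

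\begin{example}\label{dense}
Let $\cP$ be the plane $\R^2$ with the irrational points of the axis $\ell=\{x=0\}$ removed. Let $\pi$ be the inclusion of $\oM=\cP\cap\{x\ge0\}$, and take $d=0$ and $\cP^*=\cP\setminus\ell$. Each fiber is empty or a point, which we orient positively. The space $\cP$ is Baire because $\cP^*$ is open, dense and locally compact. For $z\in\cP\cap\ell$, every open disk meets both $\cP$ and $\cP\setminus\{z\}$ in nonempty path-connected sets. Thus $\cP$ is locally path-connected, and subdividing a path shows that the paths that avoid $z$ are open and dense among those with given endpoints in $\cP^*$.

Since $\cP\cap\ell$ is countable, the paths that avoid $\ell$ form a residual set, which is empty when the endpoints are on opposite sides of $\ell$. For each such path, $\oM_\gamma$ is $I$ or empty, and so is a thin cobordism. But there is no relative fundamental class. Indeed, for $p$ in the open right half-plane, the segment $\gamma$ from $p$ to $-p$ has $\oM_\gamma\cong[0,\frac12]$ and $\oM_{-p}=\emptyset$. Hence {\bf A2} forces $[\oM_p]^{rel}=0$ for all such $p$, contradicting {\bf A1}.
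\end{example}

\end{document}
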